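\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Finite-Size Corrections for Ground States of Edwards-Anderson Spin Glasses\\ at Percolation above Six Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Finite-size corrections to the ground state energy of the Edwards-Anderson spin glass are determined rigorously for periodic lattices of $N=L^d$ sites diluted to the bond-percolation threshold. The results hold for Gaussian and similar continuous bonds, on hypercubic lattices in $d\geq11$ and on sufficiently spread-out lattices in every $d>6$. The mean energy exceeds its bulk value by an amount of exact order $L^{-2}$, and the domain-wall energy has the same order. This proves the conjectured relation $\omega=1-y/d$ between the correction and stiffness exponents at the threshold, with $y=-2$ and $\omega=1+2/d$. It disproves the high-dimensional limit $\omega=4/3$ proposed by Boettcher and Falkner. For the percolating random graph, on which that proposal was based, we prove that $\omega=4/3$ does hold, with a correction of the opposite sign. The glassy phase above the threshold is not treated.
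\end{abstract}

\maketitle

\section{Introduction}

It has long been debated how well mean-field models describe the Edwards-Anderson spin glass (EA)~\cite{EA} above its upper critical dimension, $d_u=6$. Finite-size corrections (FSC) to the ground state energy provide a quantitative test. On a periodic lattice of $N=L^d$ spins they shift the energy density by an amount of order $N^{-\omega}$. Bouchaud, Krzakala and Martin~\cite{BKM} attributed this shift to trapped domain walls of energy $\sim L^y$, which suggests
\begin{equation}
\omega=1-\frac{y}{d}.
\label{eq:rel}
\end{equation}
Numerical support came from square lattices~\cite{CHK} and from the study of bond-diluted lattices by Boettcher and Falkner~\cite{BF}, both in the glassy phase and at the percolation threshold $p_c$. At $p_c$, those authors checked Eq.~(\ref{eq:rel}) in $d=3$ and $4$. Combining measured stiffness exponents~\cite{BM} with simulations of percolating random graphs, they proposed that $\omega\to4/3$ in high dimensions. A recent review~\cite{B24} still lists Eq.~(\ref{eq:rel}) as a conjecture, with the value $4/3$ for $d\geq6$. The only rigorous estimate known to us is the surface bound $\omega\geq1/d$, obtained by cutting bonds (see, e.g., Refs.~\cite{CG,WZC}).

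Here we determine both exponents at $p_c$ above six dimensions. We prove that $y=-2$ and $\omega=1+2/d$, so Eq.~(\ref{eq:rel}) holds, while $\omega$ tends to $1$ as $d\to\infty$. We also prove the random-graph exponent $4/3$, which therefore belongs to a different mechanism. The value $y=-2$ is what the scaling relation $y=-\phi/\nu$ of Banavar, Bray and Feng~\cite{BBF} gives for a crossover exponent $\phi=1$ and the mean-field $\nu=1/2$. To our knowledge it has not been proved for periodic lattices, and no value of $\omega$ has been proved for EA in any $d\geq2$.

The main difficulty is that the correction to the \emph{total} energy vanishes, while frustrated loops contribute an extensive amount. Even the loops of diameter $\sim L$ that do not wind around the lattice enter at the order of the correction itself, and they must be shown to cancel. We achieve this with an exact formula that expresses the energy through subcritical percolation. It can then be evaluated with the near-critical estimate of Hutchcroft, Michta and Slade~\cite{HMS} and a known coupling of the torus to the infinite lattice~\cite{BS,HH,HS}.

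\section{Finite-Size Corrections in Dilute Spin Glasses}

We consider the Hamiltonian
\begin{equation}
H=-\sum_{\{i,j\}}J_{ij}\sigma_i\sigma_j,\qquad\sigma_i=\pm1,
\end{equation}
on the torus $(\Z/L\Z)^d$. Bonds join sites at $\ell^1$-distance at most $R$, so $R=1$ is the hypercubic lattice. Each bond is present independently with probability $p$, and then carries an independent coupling with density $P(J)$. We assume that $P$ is even, bounded, bounded away from zero near $J=0$, and of finite variance. Disorder averages are written $\av{\cdot}$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $d$, $R$ and $P$, as do the positive constants $c$. Throughout, $L$ is large.

The \emph{seam} consists of the bonds that cross a fixed hyperplane between two layers normal to the first axis. Reversing their signs turns the ground state energy $E_0$ into its antiperiodic version $E_0^{AP}$, and the domain-wall energy is $\Delta E=E_0^{AP}-E_0$. It is useful to optimize over the two boundary conditions as well~\cite{TM}, which gives $E_0'=\min(E_0,E_0^{AP})$. With $e_\infty=\lim\av{E_0}/N$, put
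\begin{equation}
\delta_L=\av{E_0}-Ne_\infty,\qquad\delta_L'=\av{E_0'}-Ne_\infty.
\end{equation}
The exponents are defined by $|\delta_L|\asymp N^{1-\omega}$ and $\av{\Delta E^2}^{1/2}\asymp L^y$. Since $E_0$ and $E_0^{AP}$ have the same distribution,
\begin{equation}
\delta_L=\delta_L'+\tfrac12\av{|\Delta E|}.
\label{eq:split}
\end{equation}

Let $\tau(v)$ be the probability that $0$ and $v$ are connected in bond percolation on $\Z^d$. We write $|v|$ for the maximum norm and $[v]=\max(|v|,1)$. Our hypothesis on the lattice is
\begin{equation}
d>6\qquad\text{and}\qquad\tau(v)\asymp[v]^{2-d}\ \text{ at }p_c.
\label{eq:T}
\end{equation}
This is a theorem for $R=1$ and $d\geq11$~\cite{Hara,FH}, and for every $d>6$ when $R$ is large enough~\cite{HHS}. It is expected to hold for all $R$ when $d>6$.

\begin{theorem}\label{thm:main}
Assume Eq.~(\ref{eq:T}) and let $p=p_c$. Then $\delta_L$ is positive for large $L$, and
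\begin{equation}
\delta_L\asymp\av{|\Delta E|}\asymp\av{\Delta E^2}^{1/2}\asymp L^{-2}.
\end{equation}
Moreover, $\delta_L\geq\left(\frac12-o(1)\right)\av{|\Delta E|}$. In particular, $y=-2$ and $\omega=1+2/d=1-y/d$.
\end{theorem}

Paths and cycles are always self-avoiding. A cycle on the torus lifts to a curve in $\Z^d$ with end-to-end displacement $wL$, $w\in\Z^d$. We say that it \emph{winds} if $w\neq0$. It is \emph{odd} if $w_1$ is odd, that is, if it contains an odd number of seam bonds.

\subsection{Cost from Effective Couplings}

As in Ref.~\cite{BF}, we write $E_0=-B+2C_0$, where $B=\sum|J|$ and the cost $C_0$ is the least possible weight of unsatisfied bonds. Since $\av{B}/N$ does not depend on $L$, all FSC reside in $C_0$.

For a bond $f=\{i,j\}$ let $s_f=\sigma_i\sigma_j$. Fix a bond $e$ and a strength $t>0$, and call another bond $f$ \emph{open} if it is present and $|J_f|>t$. Let $C^\pm$ be the least cost of the open bonds subject to $s_e=\pm1$. Then $h=C^--C^+$ is the effective coupling between the ends of $e$, and we set
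\begin{equation}
X_e(t)=\min\left(1,|h|/t\right).
\end{equation}
To treat $E_0'$, we add one Ising variable $\eta$ that multiplies $s_f$ on the seam. Minimizing over $\eta$ as well defines $C_0'$, $h'$ and $X'_e(t)$. The following lemma adapts the insertion of bonds by rank that is familiar from minimum spanning trees~\cite{AB}.

\begin{lemma}\label{lem:formula}
On any finite graph,
\begin{equation}
\av{C_0}=p\sum_e\int_0^\infty tP(t)\av{X_e(t)}\,dt.
\label{eq:formula}
\end{equation}
On the torus, the same formula relates $C_0'$ to $X_e'$.
\end{lemma}

\begin{proof}
Insert the present bonds in order of decreasing $|J|$. Before a bond $e$ with $|J_e|=t$ is inserted, the cost is $\min(C^+,C^-)$. Insertion adds $t$ to $C^-$ if $J_e>0$, and to $C^+$ if $J_e<0$. The cost therefore rises by $\min(t,|h|)$ if $J_eh<0$, and is unchanged otherwise. The sign of $J_e$ is independent of $h$, so the mean rise is $\frac12t\av{X_e(t)}$. Integrate against the density $2pP(t)$ of $|J_e|$ and sum over $e$. The primed case is identical.
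\end{proof}

The \emph{block} of $e$ is the union of $e$ and all cycles formed by $e$ with open bonds. A sign vector $(s_f)$ comes from a spin configuration exactly when its product around every cycle is $1$. In the primed case, the product around odd cycles must be $\eta$ instead. Every cycle lies within one two-connected component, so these constraints decouple between components. It follows that $h$ depends only on the block of $e$, and vanishes if the block is $e$ alone. It also follows that $h'=h$ if the block contains no odd cycle.

\subsection{Domain Walls across Short Cycles}

A cycle of $n$ bonds is unlikely to be broken for much less than $1/n$ in energy, however complicated its surroundings are. The proof is the isolation argument of Refs.~\cite{MVV,BV}.

\begin{lemma}\label{lem:gap}
Fix the set of occupied bonds, and let their couplings be independent with densities at most $M$.

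(a) If $e$ and $n$ open bonds form a cycle that is not odd, then $\Pr(|h'|\leq u)\leq2Mnu$.

(b) If $n$ occupied bonds form an odd cycle, then $\Pr(|\Delta E|\leq u)\leq Mnu$.
\end{lemma}

\begin{proof}
Up to a sign, both $2h'$ and $\Delta E$ have the form $D=\max_{s\in\mathcal S^+}J\cdot s-\max_{s\in\mathcal S^-}J\cdot s$, where the product of $s_f$ over the $n$ given bonds is $\pm1$ on $\mathcal S^\pm$. The two maximizers therefore differ on one of these bonds, say $f$. If $|D|\leq u$, both are within $u$ of the maximum over $\mathcal S^+\cup\mathcal S^-$. Hence the maxima over this union with $s_f=1$ and with $s_f=-1$ differ by at most $u$. Their difference is $2J_f$ plus a quantity independent of $J_f$, so this has probability at most $Mu$. Now sum over $f$.
\end{proof}

\section{Edwards-Anderson Model at the Percolation Threshold}

At $p=p_c$, the open bonds at strength $t$ form percolation with the subcritical density
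\begin{equation}
q=p_c-m^2,\qquad m^2=p_c\Pr(|J|\leq t)\asymp\min(t,1).
\label{eq:m}
\end{equation}
We now let $\tau$ refer to the density $q$, and write $\tau_j$ for its $j$-fold convolution on $\Z^d$. Under Eq.~(\ref{eq:T}), Theorem~1.1 of Ref.~\cite{HMS} states that $\tau(v)\lesssim[v]^{2-d}\ee^{-cm|v|}$ for all $0<q\leq p_c$. Convolving this bound and using $d>6$ gives
\begin{equation}
\tau_j(v)\lesssim[v]^{2j-d}\ee^{-cm|v|},\qquad j=1,2,3.
\label{eq:tau}
\end{equation}
We also use the standard inequalities of Harris and of van den Berg and Kesten (BK)~\cite{Grimmett}. By the latter, the probability that several connections occur on disjoint sets of bonds is at most the product of their probabilities.

\subsection{Winding Paths}

Connections on the torus obey the same bounds as on $\Z^d$. Take any family of torus paths or cycles whose lifts lead from $0$ to $v$. The probability that one of them is open is at most the probability that one of the lifts is open on $\Z^d$, and hence at most $\tau(v)$. This is an instance of McDiarmid's comparison~\cite{McD}. To see it, extend the torus configuration periodically, and make the bonds of one congruence class modulo $L$ after another independent. Each lift contains at most one bond of a class. Given all other classes, the event is therefore certain, impossible, or equivalent to some bond being open in a nonempty subset of that class. In no case does its probability decrease.

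Write each $v\in\Z^d$ as $v=\bar v+kL$ with $\bar v\in(-L/2,L/2]^d$, so that $|v|\geq|k|L/2$. By Eq.~(\ref{eq:tau}),
\begin{equation}
\sum_{k\neq0}\tau(\bar v+kL)\lesssim L^{2-d}\sum_{j\geq1}j\,\ee^{-cmLj/2}\lesssim W,
\qquad W\equiv\frac{\ee^{-cmL/4}}{m^2N}.
\label{eq:W}
\end{equation}
Consequently,
\begin{equation}
S(v)\equiv\sum_{w\neq0}\tau(v+wL)\lesssim W+\tau(\bar v)\,\mathbf 1_{k\neq0}.
\label{eq:S}
\end{equation}

A \emph{handle} on a path $\gamma$ in $\Z^d$ is an open path, possibly of length zero and sharing no bond with $\gamma$, that leads from a site $z$ of $\gamma$ to a translate $b+wL$, $w\neq0$, of a site $b$ of $\gamma$. A handle on a torus path is an open torus path that shares no bond with it and whose lift makes such a connection for the lift of $\gamma$.

\begin{lemma}\label{lem:handle}
On $\Z^d$ or on the torus, the probability that some open path from the origin with displacement $u$ has a handle is at most of order
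\begin{equation}
W\tau_3(u)+\sum_{k\neq0}\sum_{\bar v}\tau(v)\,\tau_2(u-v)\,\tau(\bar v).
\label{eq:handle}
\end{equation}
For $|u|\leq R$ this is $\lesssim W$. If in addition the path must have more than $n$ bonds, the probability is $\lesssim(\epsilon_n+L^{6-d})W$, where $\epsilon_n\to0$ does not depend on $L$ or $m$.
\end{lemma}

\begin{proof}
The sites $b$ and $z$ cut the path into three pieces. Let $v$ be the displacement of the middle piece. By BK and the comparison above, the probability is at most $2\sum_v\tau(v)\tau_2(u-v)S(v)$, and Eq.~(\ref{eq:S}) gives Eq.~(\ref{eq:handle}). For $|u|\leq R$, the factor $\tau_3(u)$ is bounded, and the double sum is at most of order
\[
\sum_{k\neq0}(|k|L)^{6-2d}\,\ee^{-cmL/2}\sum_{\bar v}[\bar v]^{2-d}\lesssim L^{8-2d}\ee^{-cmL/2}\lesssim L^{6-d}W.
\]
If the path has more than $n$ bonds, one piece has more than $n/3$. Let $\tau^>(v)$ be the probability at $p_c$ of an open path from $0$ to $v$ with more than $n/3$ bonds. Then $\tau_3(u)$ can be replaced by $3\epsilon_n$, with $\epsilon_n=\max_{|u|\leq R}(\tau^>*\tau*\tau)(u)$ evaluated at $p_c$. Critical clusters are finite under Eq.~(\ref{eq:T}), so $\tau^>\to0$ pointwise. Since $\tau_3$ is finite at $p_c$, dominated convergence gives $\epsilon_n\to0$.
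\end{proof}

\subsection{Torus versus Infinite Lattice}

Fix $t$ and $e=\{0,a\}$, where $|a|\leq R$. Write $X$ and $X'$ for the variables on the torus, and $\tilde X$ for the analog of $X$ on $\Z^d$, where the block of $e$ is almost surely finite. We realize all three on one probability space by unwrapping the cluster of $e$, following Refs.~\cite{BS,HH,HS}.

Search the torus breadth-first from the sites $0$ and $a$. These sites are assigned the lifts $0,a\in\Z^d$, and $e$ counts as already examined, with lift $\{0,a\}$. When a site is processed, each unexamined bond at that site is examined and is assigned the lift that starts at the lift of the site. If the bond is open and leads to a new site, that site joins the queue, and its lift is the far end of the lifted bond. Each lifted bond receives the state and coupling of its original. All other bonds of $\Z^d$ are sampled independently. Every step reads one fresh bond and writes one fresh bond, so the configuration on $\Z^d$ has the correct product distribution.

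All assigned lifts of sites lie in the cluster of $e$ on $\Z^d$. From this we obtain the following property.

\smallskip
\noindent$(*)$ \emph{An open path in $\Z^d$ from $0$ to $a$ that has no handle is the assigned lift of an open torus path.}
\smallskip

\noindent Indeed, no site of such a path has a translate in the cluster, since a shortest connection from the translate to the path would be a handle. So if the projection of a site of the path is reached by the search, its lift is that very site. Now proceed along the path from $0$. The projection of the next bond has a reached end and is therefore examined from one of its ends. Its lift is thus the bond of the path. Hence it is open, and its other end is reached as well. This proves $(*)$.

Let $F_1$ be the event that $e$ and some open torus bonds form a winding cycle. Let $F_2$ be the event that some open path from $0$ to $a$ in $\Z^d$ has a handle, and put $F=F_1\cup F_2$. Let $\rho\leq\infty$ be the length of the shortest open path from $0$ to $a$ in $\Z^d$. Recall that $e$ itself is never counted as open.

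\begin{lemma}\label{lem:couple}
Outside $F$ we have $X=X'=\tilde X$. Moreover,
\begin{equation}
\Pr(F)\lesssim W,\qquad\Pr(F,\ n<\rho<\infty)\lesssim(\epsilon_n+L^{6-d})W.
\label{eq:F}
\end{equation}
\end{lemma}

\begin{proof}
Suppose the torus block of $e$ contains a winding cycle that avoids $e$. By two-connectedness, there is a path through $e$ that meets this cycle only at its two distinct ends. With the two arcs of the cycle it forms two cycles through $e$, whose windings differ. So $F_1$ occurs. Outside $F_1$, therefore, no cycle in the block winds, and $X'=X$.

The search tree contains $e$ and spans the cluster. Any other bond of the block closes a cycle with this tree, and that cycle lies in the block. As it does not wind, the lift of the bond joins the lifts of its two ends. Thus the assigned lifts embed the torus block into the block on $\Z^d$, with the same couplings. Outside $F_2$ the embedding is onto, by $(*)$. Hence $X=\tilde X$ outside $F$.

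We have $\Pr(F_1)\leq S(a)\lesssim W$, and Lemma~\ref{lem:handle} gives both bounds in Eq.~(\ref{eq:F}) for $F_2$. It remains to consider $F_1\setminus F_2$ with $n<\rho<\infty$. By $(*)$, the torus then has an open path $\gamma$ of more than $n$ bonds that closes a non-winding cycle with $e$. The winding cycle provided by $F_1$ consists of $e$, of bonds of $\gamma$, and of excursions that leave $\gamma$ and return to it. If none of the excursions were a handle, that cycle would lift to a closed curve. So $\gamma$ has a handle, and Lemma~\ref{lem:handle} applies again.
\end{proof}

\subsection{Finite-Size Corrections to the Energy}

By Eqs.~(\ref{eq:m}) and~(\ref{eq:W}), for $j=1,2$,
\begin{equation}
N\int_0^\infty t^jP(t)\,W\,dt\lesssim\int_0^1t^{j-1}\ee^{-c\sqrt t\,L}\,dt+\ee^{-cL}\lesssim L^{-2j}.
\label{eq:int}
\end{equation}
Lemma~\ref{lem:couple} shows that $\av{X}$ and $\av{X'}$ differ from $\langle\tilde X\rangle$ by at most $\Pr(F)\lesssim W$. The torus has $O(N)$ bonds, and $\langle\tilde X\rangle$ does not depend on $L$. Hence Eq.~(\ref{eq:formula}) with $\tilde X$ in place of $X$ gives exactly the bulk cost, and
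\begin{equation}
|\delta_L|+|\delta_L'|\lesssim L^{-2}.
\label{eq:upper}
\end{equation}

Next we show that $\delta'_L$ cannot be negative at this order. Since $\tilde X\leq1$, and $\tilde X=0$ when $\rho=\infty$,
\begin{equation}
\langle\tilde X\rangle-\av{X'}\leq\Pr(F,\ \rho\leq n,\ |h'|<t)+\Pr(F,\ n<\rho<\infty).
\label{eq:sign}
\end{equation}
Fix $n$ and let $L>2(n+2)R$. The first $n$ generations of the search stay in a box on which the projection to the torus is one-to-one. They coincide with those of a breadth-first search on $\Z^d$. So if $\rho\leq n$, the torus has an open path of at most $n$ bonds that closes a non-winding cycle with $e$.

The events $F$ and $\{\rho\leq n\}$ depend only on which bonds are open in the two systems. Given this information, the open torus couplings are independent with densities at most $\sup P/\Pr(|J|>t)$. By Lemma~\ref{lem:gap}(a), the conditional probability of $|h'|<t$ is $\lesssim nt$ whenever $\Pr(|J|>t)\geq\frac12$. For larger $t$ the same bound is trivial. Together with Eq.~(\ref{eq:F}), this bounds the right side of Eq.~(\ref{eq:sign}) by a constant times $(nt+\epsilon_n+L^{6-d})W$. Equations~(\ref{eq:formula}) and~(\ref{eq:int}) then give
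\[
-\delta_L'\lesssim nL^{-4}+(\epsilon_n+L^{6-d})L^{-2}.
\]
Letting first $L$ and then $n$ tend to infinity, we obtain
\begin{equation}
\liminf_{L\to\infty}L^2\delta_L'\geq0.
\label{eq:lower}
\end{equation}

\subsection{Domain-Wall Energy}

For the upper bound, let $\mathcal A$ be the set of present bonds that are the weakest on some odd cycle. A bond of strength $t$ belongs to $\mathcal A$ only on the event $F_1$. By Eq.~(\ref{eq:int}), $\av{\sum_{f\in\mathcal A}J_f^2}\lesssim L^{-4}$.

No odd cycle survives the removal of $\mathcal A$. A gauge transformation therefore turns the reversal of the seam into the reversal of a subset $\mathcal A'\subseteq\mathcal A$, which can be chosen as a function of the magnitudes $|J_f|$. Condition on everything except the signs on $\mathcal A'$. Then $E_0$ and $E_0^{AP}$ have the same distribution. Reversing $J_f$ changes either energy by at most $2|J_f|$, so by the Efron-Stein inequality~\cite{ES} each has conditional variance at most $\sum_{f\in\mathcal A}J_f^2$. It follows that
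\begin{equation}
\av{\Delta E^2}\leq4\Big\langle\sum_{f\in\mathcal A}J_f^2\Big\rangle\lesssim L^{-4}.
\label{eq:var}
\end{equation}

The lower bound requires a short odd cycle. Van der Hofstad and Sapozhnikov~\cite{HS} showed that the long cycles in the largest critical clusters have length of order $N^{1/3}$, which is too long for our purpose. Shorter ones exist, however. The first step below follows the method used in Ref.~\cite{HMS} to bound the torus two-point function from below.

\begin{lemma}\label{lem:cycle}
There are constants $K,c>0$ such that, with probability at least $c$, the torus at $p_c$ contains an odd cycle of at most $KL^2$ bonds.
\end{lemma}

\begin{proof}
The event is increasing, so we may work at the density $q=p_c-L^{-2}$. Then $m=1/L$ and $W\asymp L^{2-d}$, and $\tau_j(\bar v+kL)\lesssim L^{2j-d}\ee^{-c|k|}$ for $k\neq0$. Let $Z$ be the number of sites on open odd cycles.

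\emph{First moment.} Let $u=(L,r,0,\dots,0)$, where $r$ is a large constant chosen below. At $p_c$, given that $0$ and $u$ are connected, BK bounds the mean length of the shortest path between them by $\tau_2(u)/\tau(u)\lesssim L^2$. Keep each bond with probability $q/p_c$. By Jensen's inequality that path survives with probability at least $c$, independent of $r$. So $\tau(u)\geq cL^{2-d}$ at density $q$.

Since $|u-kL|\geq r$ for all $k$, Eq.~(\ref{eq:handle}) is at most of order
\[
L^{2-d}\tau_3(u)+L^{2-d}\sum_{k\neq0}\ee^{-c|k|}\tau_3(u-kL)\lesssim L^{2-d}\left(L^{6-d}+r^{6-d}\right).
\]
For a fixed, sufficiently large $r$, there is thus an open path from $0$ to $u$ without a handle with probability at least $cL^{2-d}$. Run the search from the single site $0$. The proof of $(*)$ shows that this path is the lift of an open torus path.

By Harris' inequality, the straight segment of $r$ bonds joining its two ends on the torus is also open, at the price of a factor $q^r$. Path and segment form a closed walk that crosses the seam an odd number of times, so they contain an odd cycle. That cycle meets the segment, because the path alone has no cycle. By translation invariance, $\av{Z}\gtrsim NL^{2-d}=L^2$. Conversely, $\av{Z}\leq NS(0)\lesssim L^2$.

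\emph{Second moment.} Suppose that $0$ and $x$ both lie on odd cycles. If these share no bond, BK applies and gives a total contribution of at most $\av{Z}^2$. Otherwise, follow the cycle of $x$ in both directions until it first meets the cycle of $0$. This gives two paths, possibly of length zero, that share no bond with each other or with the cycle of $0$. Let $v$ be the displacement between the two meeting points along the latter. Summing over $x$ and over all lifts gives
\[
\av{Z^2}\leq\av{Z}^2+N\sum_v\tau(v)\Big[\sum_w\tau_2(v+wL)\Big]\Big[\sum_{w\neq0}\tau_2(wL-v)\Big].
\]
Both brackets are $\lesssim[\bar v]^{4-d}$, and the second is $\lesssim L^{4-d}$ when $v=\bar v$. The terms with $v=\bar v$ therefore sum to $\lesssim L^{4-d}\sum_{\bar v}[\bar v]^{6-2d}\lesssim L^{4-d}$. The others sum to $\lesssim L^{2-d}\sum_{\bar v}[\bar v]^{8-2d}\lesssim L^{4-d}$. Hence $\av{Z^2}\lesssim L^4$.

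Now $\Pr(Z>0)\geq\av{Z}^2/\av{Z^2}\geq c$, while $\Pr(Z>KL^2)\leq c/2$ for large $K$ by Markov's inequality. When $0<Z\leq KL^2$, there is an odd cycle of at most $KL^2$ bonds.
\end{proof}

Given such a cycle, Lemma~\ref{lem:gap}(b) shows that $|\Delta E|>1/(2KL^2\sup P)$ with probability at least $\frac12$. Thus $\av{|\Delta E|}\gtrsim L^{-2}$. With Eq.~(\ref{eq:var}), this proves the claims of Theorem~\ref{thm:main} about $\Delta E$. Equations~(\ref{eq:split}) and~(\ref{eq:lower}) now give $\delta_L\geq(\frac12-o(1))\av{|\Delta E|}$, and Eq.~(\ref{eq:upper}) is the matching upper bound. This completes the proof of Theorem~\ref{thm:main}.

\section{Random Graphs at the Percolation Threshold}

The same formula applies to the random graph in which each pair of $N$ spins is coupled with probability $1/N$. The simulations of Ref.~\cite{BF} indicate that its cost tends to a constant, with corrections of order $N^{-1/3}$. We confirm this and identify both the constant and the sign of the correction.

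\begin{theorem}\label{thm:rg}
Let $\lambda=\lambda(t)=\Pr(|J|>t)$. On the percolating random graph,
\begin{equation}
C_\infty-\av{C_0}\asymp N^{-1/3},\qquad C_\infty=\frac12\int_0^\infty tP(t)\,\frac{\lambda^2}{1-\lambda}\,dt.
\end{equation}
\end{theorem}

\begin{proof}
Put $\varepsilon=1-\lambda\asymp\min(t,1)$. By Lemma~\ref{lem:formula},
\[
C_\infty-\av{C_0}=\frac12\int_0^\infty tP(t)D(t)\,dt,\qquad D(t)=\frac{\lambda^2}{\varepsilon}-(N-1)\av{X}.
\]
The mean number of open paths of $k\geq2$ bonds between the ends of $e$, multiplied by $N-1$, is $\lambda^k\prod_{j=1}^k(1-j/N)$. This lies between $\lambda^k(1-k^2/N)$ and $\lambda^k$. Since $X=0$ when there is no path, $0\leq D\leq1/\varepsilon$.

If there is exactly one path, then $|h|$ is the weakest coupling on it, and $X=1$. Given an open path of $k$ bonds, a second path requires that two of its sites be joined by other open bonds. This has probability at most $k^2/(N\varepsilon)$. Therefore
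\[
D\leq\sum_{k\geq2}\lambda^k\left(\frac{k^2}{N}+\frac{k^2}{N\varepsilon}\right)\lesssim\frac{1}{N\varepsilon^4}.
\]
Using the first bound on $D$ for $t\leq N^{-1/3}$ and the second for larger $t$ gives the upper bound.

For the lower bound, $(N-1)\av{X}$ is at most the mean size of the cluster of a given site in the critical random graph, which is $\lesssim N^{1/3}$ (Ref.~\cite{JW}, Theorem~B.1). Thus $D\gtrsim1/t$ for $t\leq cN^{-1/3}$, and $D\geq0$ elsewhere.
\end{proof}

\section{Conclusions}

We have proved Eq.~(\ref{eq:rel}) for the periodic EA at $p_c$ above six dimensions, with $y=-2$ and $\omega=1+2/d$. The proof is unconditional for hypercubic lattices in $d\geq11$ and for sufficiently spread-out lattices in all $d>6$. For hypercubic lattices in $7\leq d\leq10$ it relies on Eq.~(\ref{eq:T}). Table~\ref{tab} compares these results with the earlier proposal.

\begin{table}[h]
\caption{\label{tab}Exponents at the percolation threshold, and the sign of the correction to the mean cost.}
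\begin{tabular}{|l||c|c|c|}
\hline
 & $y$ & $\omega$ & sign\\
\hline\hline
Lattices in high $d$, as proposed in Refs.~\cite{BF,B24} & $-d/3$ & $4/3$ & \\
\hline
Lattices in $d>6$, Theorem~\ref{thm:main} & $-2$ & $1+2/d$ & $+$\\
\hline
Random graph, Theorem~\ref{thm:rg} & & $4/3$ & $-$\\
\hline
\end{tabular}
\end{table}

Heuristically, the two systems differ because a frustrated loop of $\ell$ bonds costs about $1/\ell$. On the random graph, all loops with $\ell\ll N^{1/3}$ contribute to the constant $C_\infty$, and the correction reflects the \emph{absence} of longer ones. The torus has a similar population of winding loops, with $L^2\lesssim\ell\lesssim N^{1/3}$. None of these exists on the infinite lattice, so their whole cost is a correction, and the shortest ones dominate it. The two scales coincide at $d=6$, where $1+2/d=4/3$, and they separate only slowly in the dimensions that have been simulated. We also note that the stiffness exponents of Ref.~\cite{BM} were measured by fixing the spins on two opposite faces. Our theorem concerns the periodic-antiperiodic domain walls that enter Eq.~(\ref{eq:split}), and makes no claim about that geometry.

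We have not shown that $L^2\delta_L$ converges, and our argument does not reach $d\leq6$ or the glassy phase $p>p_c$. Equation~(\ref{eq:split}) and Lemmas~\ref{lem:formula} and~\ref{lem:gap} remain valid there. In particular, the bound $\delta_L\gtrsim\av{|\Delta E|}$ in the glassy phase would follow from an analog of Eq.~(\ref{eq:lower}), which remains open.

\end{document}
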